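\documentclass[10pt]{amsart}
\usepackage{amssymb,eucal}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dl}{{\downarrow_{\lambda}}}
\newcommand{\dr}{{\downarrow_{\rho}}}
\newcommand{\ul}{{\uparrow_{\lambda}}}
\newcommand{\ur}{{\uparrow_{\rho}}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\RT}{\mathbf{RT}}
\newcommand{\HH}{\widehat{\mathcal{H}}}
\newcommand{\SL}{S_{\mathcal{L}}}
\newcommand{\SR}{S_{\mathcal{R}}}
\newcommand{\Mb}{\overline{M}}

\begin{document}

\title[Zimmermann Cancellation for Products of Antipodes]{Zimmermann Type
Cancellation for Products of Antipodes in the Full Free Fa\`a di Bruno Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The left and right Lagrange antipodes invert power series with $N$
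non-commuting variables, non-commuting coefficients and identity linear part.
Anshelevich, Effros, and Popa expressed them as sums over reduced planar trees.
We remove the restriction on the linear part, which leads to a non-connected
Hopf algebra, and we extend the formula to every product of the two antipodes
and their inverses. The summands are indexed by reduced planar trees with
labelled edges. For every $N\geq 2$ they are linearly independent precisely when
the product is freely reduced. We also show that for $N\geq2$ the two antipodes
generate a free group, even on the original connected algebra.
\end{abstract}

\maketitle

\section{Introduction}

The antipode of a connected Hopf algebra can be written as an alternating sum of
iterated coproducts. Most of the terms usually cancel, and one would like to
know which ones remain. The model for such results is Zimmermann's forest
formula in renormalization theory. Haiman and Schmitt \cite{HS} found its
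counterpart for the Fa\`a di Bruno algebra, where the surviving terms are
indexed by reduced trees and the formula amounts to Lagrange inversion.

Brouder, Frabetti, and Krattenthaler \cite{BFK} introduced the corresponding
Hopf algebra for series with non-commuting coefficients. Its $N$-variable form
was studied by Anshelevich, Effros, and Popa \cite{AEP}. On the algebra
$\mathcal{H}^{N}$ of $N$-colored interval partitions they considered the left
and right Lagrange antipodes $\SL$ and $\SR$, together with the incidence
antipode $S_{\mathcal H}=\SL^{-1}$. Their main theorem expresses each of these
as a sum over reduced planar trees, with the factors multiplied in a \emph{depth
first} ordering.

Forest formulae have since been obtained for incidence algebras of posets
\cite{E}, for set operads \cite{ML}, for right-handed polynomial Hopf algebras
\cite{MP}, and for the double tensor algebra \cite{CV}. Non-commutative Lagrange
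inversion has been related to symmetric functions and operads \cite{NT},
\cite{JMNT}, and Frabetti and Shestakov \cite{FS} have computed both divisions
for series in one variable. These formulae concern connected algebras and a
single inversion or division. Both restrictions matter in the non-commutative
theory. Connectedness forces the linear part of a series to be the identity, and
since substitution is not associative, one cannot simply factor out a general
linear part. Moreover the antipodes are not involutions, so their products are
new operations. (For general results on the square of the antipode in the
connected case, see \cite{AL} and \cite{G}.)

In this paper we remove both restrictions. In \S3 we construct the \emph{full}
algebra $\HH^{N}$, in which the linear part is a generic matrix. Its linear
coefficients generate the free Hopf algebra with bijective antipode on a matrix
coalgebra, a construction due to Takeuchi \cite{T} and Schauenburg \cite{Sc}.
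Our main result is Theorem \ref{main}. It states that a product of $k$ factors
$\SL^{\pm1},\SR^{\pm1}$ is given on each generator by a signed sum over the
reduced planar trees with inner edges labelled by $1,\ldots,k$. If $N\geq2$ and
no factor stands next to its inverse, \emph{the summands are linearly
independent}. Thus no collection of them cancels, and no two can be combined.
The formulae of \cite{AEP} are recovered by taking $k=1$ and setting the linear
part equal to the identity.

The formula follows quickly from a matrix identity, and most of the work goes
into the independence, which is proved in \S5. There are two difficulties. The
algebra $\HH^{N}$ is not free, and different labelled trees can produce the same
monomial with opposite signs. We use a normal form due to Chirv\u asitu \cite{C},
and we show that two colors suffice to separate the trees by a triangular
system of linear functionals. For $N=1$ the formula remains valid, but the
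independence fails.

In \S6 we return to $\mathcal{H}^{N}$. For $N\geq 2$ we prove that distinct
freely reduced products are linearly independent operators, so that $\SL$ and
$\SR$ generate a free group. We also show that normalizing the linear part
introduces cancellations of an arithmetical kind. The consequences for power
series are given in \S7.

The scalars may be taken in any non-zero commutative ring. Apart from Bergman's
diamond lemma \cite{Be}, the proofs are self-contained.

\section{Planar trees and their orderings}

We draw planar trees with the root at the top. It is convenient to regard the
\emph{leaves} as edges with a free lower end, and to attach a \emph{root edge}
with a free upper end. The other edges are \emph{inner}, and they form the set
$\mathbf{E}(T)$. Each vertex $x$ has one edge above it and $n(x)\geq1$ edges
below it, and it is \emph{unary} if $n(x)=1$. The \emph{first} and \emph{last}
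leaves are the leftmost and rightmost ones. A tree is \emph{reduced} if it has
no unary vertices. We let $\RT_{p}$ denote the set of reduced trees with
$p\geq2$ leaves, and $\mathbf{v}(T)$ the number of vertices of $T$.

There are four \emph{depth first orderings} of the vertices. In the
\emph{descending} orderings $\dl$ and $\dr$, a vertex is followed by its
subtrees, taken from left to right and from right to left, respectively. The
\emph{ascending} orderings $\ul$ and $\ur$ are the reverses of $\dl$ and $\dr$.
An ordering $o$ thus has a \emph{direction} and a \emph{side} ($\lambda$ or
$\rho$). We write $o'$ for the result of changing the direction, and $o^{*}$ for
the result of changing the side. A sequence $\bo=(o_{1},\ldots,o_{k})$ is
\emph{admissible} if $o_{j+1}\neq o_{j}^{*}$ for all $j$.

If we list the vertices and the leaves of a tree in the ordering $\dl$, and
record the numbers $n(x)$, we obtain its \emph{Polish word}. As is well known,
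this word determines the tree, and each of its initial segments satisfies
\begin{equation}
\#\{\text{leaves}\}\leq 1+\sum_{x}(n(x)-1),  \label{polish}
\end{equation}
with equality precisely for the whole word. The item that follows a vertex is
attached to the leftmost edge below that vertex.

A \emph{diagram} $D$ is a planar tree with a linear ordering of its vertices, in
which each unary vertex carries an integer $r$. The \emph{letter} of such a
vertex is $X_{r}$, and the letter of any other vertex $x$ is $Y_{(n(x))}$. The
\emph{shape} of $D$ is the word formed by its letters in the given ordering.

A \emph{coloring} assigns an element of $\langle N\rangle=\{1,\ldots,N\}$ to
each edge. In contrast to \cite{AEP}, the two edges at a unary vertex may have
different colors. A vertex with the color $j$ above it and the word of colors
$v$ below it determines a symbol $(X_{r})^{j}_{v}$ or $Y^{j}_{v}$, according to
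its letter. The ordered product of these non-commuting symbols is the
\emph{monomial} of the coloring. We let $[D]^{i}_{u}$ be the sum of the
monomials of all the colorings in which the root edge has the color $i$ and the
leaves spell the word $u$.

We call the integers $2n,2n+1$ \emph{descending partners}, and $2n-1,2n$
\emph{ascending partners}. Each integer has exactly one partner in each
direction. Given $\bo=(o_{1},\ldots,o_{k})$, we put $r_{0}=0$, and we let
$r_{j}$ be the partner of $r_{j-1}$ in the direction of $o_{j}$.

A \emph{labelling} of a reduced tree $T$ is an arbitrary function
$\tau:\mathbf{E}(T)\to[k]=\{1,\ldots,k\}$, and $|\tau|$ is the sum of its
values. If we cut the edges with labels greater than $h$, then $T$ falls into
reduced trees, which we call its \emph{$h$-pieces}. We define a diagram
$D_{\bo}(T,\tau)$ recursively. If $k=0$, then $T$ has a single vertex and the
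diagram is $T$. If $k\geq1$, we proceed as follows:
\begin{enumerate}
\item[a)] contract each $(k-1)$-piece $C$ to a vertex;
\item[b)] insert a unary vertex with the letter $X_{r_{k}}$ in every edge of the
resulting tree, including the root edge and the leaves;
\item[c)] order the vertices by $o_{k}$;
\item[d)] replace each vertex $C$ by the diagram
$D_{(o_{1},\ldots,o_{k-1})}(C,\tau|C)$, whose vertices take the place of $C$ in
the ordering.
\end{enumerate}
When $k=1$ there is only one labelling, and we write $D_{o}(T)$. As an example,
if $T$ has one vertex and two leaves, then $D_{(\dr,\ur)}(T,\emptyset)$ has the
shape
\[
X_{2}X_{2}\,(X_{1}Y_{(2)}X_{1}X_{1})\,X_{2}.
\]

\section{The full Lagrange Hopf algebras}

An \emph{array} in a unital algebra $A$ is a family $f=(f^{i}_{u})$, where
$i\in\langle N\rangle$ and $u$ is a non-empty word of colors. Its \emph{linear
part} is the $N\times N$ matrix $f_{1}=(f^{i}_{j})$, the upper index giving the
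row. For non-empty words $v=v(1)\cdots v(q)$ and $u$ we let
\[
M(f)^{v}_{u}=\sum f^{v(1)}_{u_{1}}\cdots f^{v(q)}_{u_{q}},\qquad
\Mb(f)^{v}_{u}=\sum f^{v(q)}_{u_{q}}\cdots f^{v(1)}_{u_{1}},
\]
summing over the factorizations $u=u_{1}\cdots u_{q}$ into non-empty words.
These entries vanish if $|v|>|u|$, so the infinite matrices $M(f)$ and $\Mb(f)$
can be multiplied associatively. Their rows with $|v|=1$ form the array $f$.

Let $o$ be a depth first ordering. Suppose that $f_{1}$ has an inverse $Z$,
taken in $M_{N}(A)$ if $o$ is descending and in $M_{N}(A^{op})$ if $o$ is
ascending. We let $I_{o}f$ be the array with linear part $Z$ and
\begin{equation}
(I_{o}f)^{i}_{u}=\sum_{T\in\RT_{|u|}}(-1)^{\mathbf{v}(T)}[D_{o}(T)]^{i}_{u}
\qquad(|u|\geq2),  \label{Io}
\end{equation}
where we substitute $f$ for $Y$ and $Z$ for $X_{\pm1}$. For commuting
coefficients this is the familiar tree expansion of an inverse function.

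\begin{lemma}\label{inverse}
If $f_{1}$ is invertible in $M_{N}(A)$, then
\[
M(f)^{-1}=\Mb(I_{\dr}f),\qquad \Mb(f)^{-1}=M(I_{\dl}f).
\]
Furthermore $I_{o^{*}}I_{o}f=f$ whenever $I_{o}f$ is defined.
\end{lemma}

\begin{proof}
Let $e=I_{\dr}f$. Removing the root vertex of $T$ in (\ref{Io}), we find that
\[
e^{i}_{u}=-\sum_{j}\sum_{|w|\geq2}Z^{i}_{j}f^{j}_{w}\Mb(e)^{w}_{u}
\qquad(|u|\geq2).
\]
Since $e_{1}=Z$, it follows that $\sum_{w}f^{i}_{w}\Mb(e)^{w}_{u}=\delta^{i}_{u}$
for all $u$. Now
\[
(M(f)\Mb(e))^{v}_{u}=\sum_{u=u_{1}\cdots u_{q}}\ \sum_{w_{1},\ldots,w_{q}}
f^{v(1)}_{w_{1}}\cdots f^{v(q)}_{w_{q}}\,
\Mb(e)^{w_{q}}_{u_{q}}\cdots\Mb(e)^{w_{1}}_{u_{1}}.
\]
Summing successively over $w_{q},\ldots,w_{1}$, we obtain $M(f)\Mb(e)=1$. The
reflected calculation gives $\Mb(f)M(I_{\dl}f)=1$. If we apply the latter
identity to $e$, we see that $\Mb(e)$ has the left inverse $M(f)$ and the right
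inverse $M(I_{\dl}e)$. Thus it is invertible, and $I_{\dl}e=f$. The same argument
applies with the sides exchanged. For ascending $o$ we replace $A$ by $A^{op}$.
\end{proof}

We define the \emph{full free Fa\`a di Bruno algebra} $\HH=\HH^{N}$ to be the
algebra generated by the symbols $Y^{i}_{u}$ $(|u|\geq2)$ and the entries of
$N\times N$ matrices $X_{r}$ $(r\in\mathbb{Z})$, with the relations
\begin{align}
\sum_{c}(X_{r})^{a}_{c}(X_{s})^{c}_{b}&=\delta^{a}_{b}
&&\text{if $r,s$ are descending partners,}  \label{reld}\\
\sum_{c}(X_{r})^{c}_{b}(X_{s})^{a}_{c}&=\delta^{a}_{b}
&&\text{if $r,s$ are ascending partners.}  \label{rela}
\end{align}
The partners may be taken in either order. Thus $X_{r}$ and $X_{s}$ are mutually
inverse in $M_{N}(\HH)$ in the first case, and in $M_{N}(\HH^{op})$ in the
second. We complete $Y$ to an array by letting $Y^{i}_{j}=(X_{0})^{i}_{j}$.

A shift by one exchanges the two kinds of partners. For each ordering $o$ we
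therefore have an antihomomorphism $S_{o}:\HH\to\HH$, given entrywise by
\[
S_{o}(Y)=I_{o}Y,\qquad S_{o}(X_{r})=X_{r\pm1},
\]
with the plus sign if $o$ is descending and the minus sign otherwise. It is
evident from (\ref{Io}) that
\begin{equation}
\theta(I_{o}f)=I_{o}(\theta f)\quad\text{or}\quad
\theta(I_{o}f)=I_{o'}(\theta f)  \label{natural}
\end{equation}
according as $\theta$ is a homomorphism or an antihomomorphism. If $b'=a^{*}$,
it follows that $S_{a}S_{b}(Y)=I_{a^{*}}I_{a}Y=Y$, and also that
$S_{a}S_{b}(X_{r})=X_{r}$. We may thus write
\[
\SL=S_{\dr},\quad \SL^{-1}=S_{\ul},\quad \SR=S_{\dl},\quad \SR^{-1}=S_{\ur}.
\]

\begin{proposition}
The algebra $\HH$ is a Hopf algebra with the antipode $\SL$, the coproduct
\[
\Delta Y^{i}_{u}=\sum_{v}Y^{i}_{v}\otimes M(Y)^{v}_{u},\qquad
\Delta(X_{r})^{a}_{b}=
\begin{cases}
\sum_{c}(X_{r})^{a}_{c}\otimes(X_{r})^{c}_{b}&(r\text{ even}),\\
\sum_{c}(X_{r})^{c}_{b}\otimes(X_{r})^{a}_{c}&(r\text{ odd}),
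\end{cases}
\]
and the counit $\varepsilon(X_{r})=1$, $\varepsilon(Y^{i}_{u})=0$ $(|u|\geq2)$.
\end{proposition}

\begin{proof}
The matrix $\Delta X_{r}$ is the product of $X_{r}\otimes1$ and $1\otimes X_{r}$,
in an order given by the parity of $r$. The entries of these two factors
commute, so this also holds over the opposite algebra. Since partners have
opposite parities, $\Delta$ respects (\ref{reld}) and (\ref{rela}), as does
$\varepsilon$. Multiplying out, we find that
\[
\Delta M(Y)^{v}_{u}=\sum_{w}M(Y)^{v}_{w}\otimes M(Y)^{w}_{u},\qquad
\varepsilon(M(Y))=1.
\]
The coalgebra axioms thus hold on the generators, and hence everywhere. By Lemma
\ref{inverse}, $\SL(M(Y))=\Mb(I_{\dr}Y)=M(Y)^{-1}$, which gives both antipode
identities on the $Y^{i}_{u}$. On the entries of $X_{r}$ they are the relations
between $X_{r}$ and $X_{r+1}$. They extend to products because $\SL$ is an
antihomomorphism.
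\end{proof}

We call this the \emph{full left Lagrange algebra}. It is the universal Hopf
algebra with bijective antipode that receives the free bialgebra on all the
$Y^{i}_{u}$ with $|u|\geq1$. Indeed, a bialgebra map $\varphi$ into such a Hopf
algebra extends uniquely by $X_{r}\mapsto S^{r}\varphi(X_{0})$. The co-opposite
algebra has the antipode $S_{\mathcal H}=\SL^{-1}$. Let $\alpha$ be the
automorphism that fixes each $X_{r}$ and reverses the word $u$ in $Y^{i}_{u}$.
Reflecting the trees in (\ref{Io}) shows that $\SR=\alpha\SL\alpha$. Thus $\SR$
is the antipode of the $\alpha$-transformed structure, the \emph{full right
Lagrange algebra}.

If we set every $X_{r}$ equal to the identity matrix, we obtain the free algebra
$\mathcal{H}^{N}$ on the $Y^{i}_{u}$ with $|u|\geq2$, with the coproducts and
antipodes of \cite[\S6]{AEP}. We refer to this quotient as the \emph{normalized}
algebra.

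\section{The reduced tree formulae for products of antipodes}

Let $W=S_{a_{1}}\cdots S_{a_{k}}$ be a word in $\SL^{\pm1}$ and $\SR^{\pm1}$. We
associate with it the sequence
\[
\bo=(a_{1},a_{2}',a_{3},a_{4}',\ldots).
\]
This is a one-to-one correspondence between words and sequences of orderings.
The word is freely reduced if and only if $a_{j+1}'\neq a_{j}^{*}$ for all $j$,
that is, if and only if $\bo$ is admissible.

\begin{theorem}\label{main}
Let $W$ be a word of length $k$ in $\SL^{\pm1}$ and $\SR^{\pm1}$, and let $\bo$
be its sequence of orderings.
\begin{itemize}
\item[(a)] For all $N\geq1$ and $|u|\geq2$ we have, in $\HH^{N}$,
\begin{equation}
W(Y^{i}_{u})=\sum_{T\in\RT_{|u|}}\ \sum_{\tau:\mathbf{E}(T)\to[k]}
(-1)^{k+|\tau|}\,[D_{\bo}(T,\tau)]^{i}_{u}.  \label{formula}
\end{equation}
\item[(b)] If $N\geq2$ and $W$ is freely reduced, then the elements
$[D_{\bo}(T,\tau)]^{i}_{u}$, for all $i,u,T,\tau$, are linearly independent in
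$\HH^{N}$.
\item[(c)] If $W$ is not freely reduced and $|u|\geq3$, then some non-empty
collection of the summands in (\ref{formula}) has the sum zero.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (a) and (c)]
Applying (\ref{natural}) to $\theta=S_{a_{1}}\cdots S_{a_{k-1}}$ and using
induction, we have
\begin{equation}
W(Y)=I_{o_{k}}\cdots I_{o_{1}}Y,  \label{iterate}
\end{equation}
and this array has the linear part $X_{r_{k}}$. Formula (\ref{formula}) is
trivial for $k=0$. Suppose that it holds for
$f=I_{o_{k-1}}\cdots I_{o_{1}}Y$, and substitute it into the expression
(\ref{Io}) for $I_{o_{k}}f$. A term of the result is given by a reduced tree
with, say, $s$ vertices, together with a labelled tree $(C,\tau_{C})$ to be
inserted at each vertex. If we give the label $k$ to the $s-1$ inner edges of
the first tree, these data are equivalent to a labelled tree $(T,\tau)$ whose
$(k-1)$-pieces are the trees $C$. The term is $[D_{\bo}(T,\tau)]^{i}_{u}$, and
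its sign is
\[
(-1)^{s}\prod_{C}(-1)^{k-1+|\tau_{C}|}=(-1)^{k+|\tau|}.
\]
This proves (a).

Suppose that $o_{j+1}=o_{j}^{*}$. Let $t$ be a central indeterminate, and let $f$
be the array with linear part $X_{r_{j-1}}$ whose other entries are $t$ times
the one-vertex summands for $(o_{1},\ldots,o_{j-1})$. By Lemma \ref{inverse},
the coefficient of $t^{2}$ in $I_{o_{j+1}}I_{o_{j}}f$ is zero. The above
calculation identifies it with the sum of those summands for
$(o_{1},\ldots,o_{j+1})$ in which $T$ has just one inner edge, labelled $j$ or
$j+1$. The remaining orderings attach the same unary vertices to the root edge
and the leaves of all of these diagrams, and they change all the signs in the
same way. The corresponding summands for $\bo$ therefore also add up to zero.
\end{proof}

We prove (b) in the next section. The hypothesis $N\geq2$ is necessary. If
$N=1$, then $\alpha$ is the identity, so $\SR\SL^{-1}$ is the identity as well.
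Since $\HH$ is graded by the number of factors $Y^{j}_{v}$ with $|v|\geq 2$, the
two-vertex summands for this freely reduced word must then cancel.

\section{Independence of the summands}

In this section $N\geq2$ and $\bo$ is admissible. We say that a formal monomial
in the generators is \emph{clean} if no two consecutive factors form one of the
terms on the left side of (\ref{reld}) or (\ref{rela}). The reductions in the
following proof are, up to notation, those of \cite[\S2]{C}. Earlier bases were
given in \cite{Ni} and \cite{Sc}.

\begin{lemma}\label{functional}
If $m$ is a clean monomial, then there is a linear functional $\phi$ on $\HH$
such that $\phi(m)=1$, and $\phi(\tilde m)=0$ for every other formal monomial
$\tilde m$ that is not longer than $m$.
\end{lemma}

\begin{proof}
We solve (\ref{reld}) for the term with $c=1$, and (\ref{rela}) for the term
with $c=2$, and we regard the results as reductions. Give $(X_{r})^{a}_{b}$ the
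weight $\delta_{a2}+\delta_{b1}$, and the other generators the weight $0$.
Compare monomials first by length and then lexicographically by weights. This is
a semigroup partial ordering with the descending chain condition, and each
reduction lowers it.

Reductions of different types cannot overlap, since they would assign both of
the values $1$ and $2$ to one index of the middle factor. If $U=X_{r}$ and
$V=X_{s}$ for descending partners $r,s$, then both ways of reducing
$U^{a}_{1}V^{1}_{1}U^{1}_{b}$ lead to
\[
(\delta_{a1}+\delta_{b1}-1)U^{a}_{b}+\sum_{c,d\neq1}U^{a}_{c}V^{c}_{d}U^{d}_{b}.
\]
The ascending overlaps are resolved by the transposed calculation. By the
diamond lemma \cite[Th.~1.2]{Be}, the irreducible monomials form a basis, and
$m$ is one of them. Let $\phi$ be the coefficient of $m$ in this basis. A
reduction produces only shorter monomials and monomials of the same length that
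are not clean. Thus $m$ cannot arise in the reduction of $\tilde m$.
\end{proof}

We next remove the evident redundancies from the diagrams. Divide $\bo$ into
maximal constant \emph{runs}. By admissibility, consecutive runs have opposite
directions. Divide each run into \emph{double moves} of two terms, followed by a
\emph{single move} of one term if its length is odd. We then have the following
property:
\begin{itemize}
\item[(M)] if two consecutive moves have the same direction, then they have the
same ordering, and the first of them is double.
\end{itemize}

A double move $(o_{j+1},o_{j+2})$ places two unary vertices above each
$(j+1)$-piece, with the letters $X_{r_{j+1}}$ and $X_{r_{j+2}}=X_{r_{j}}$. They
are joined by an edge, and they are neighbors in the ordering. By (\ref{reld})
or (\ref{rela}), the sum over the color of that edge is a Kronecker delta. If we
suppress all such couples, we obtain a diagram $R=R_{\bo}(T,\tau)$ for which
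\[
[R_{\bo}(T,\tau)]^{i}_{u}=[D_{\bo}(T,\tau)]^{i}_{u}\quad\text{in }\HH.
\]
We call the shapes of these diagrams \emph{$\bo$-shapes}.

We will use induction on the number of moves. Our constructions are compatible
with reflecting all the trees, and with reversing all the orderings while
replacing $X_{r}$ by $X_{-r}$. In definitions and inductive steps we may
therefore \emph{assume that the last move has the ordering $\dl$}. Let
$\bo^{-}=(o_{1},\ldots,o_{j})$ consist of the preceding moves, and write
$P=X_{r_{j}}$ and $Q=X_{r_{j+1}}$. The \emph{blocks} of $R$ are the diagrams
$B=R_{\bo^{-}}(C,\tau|C)$ of the $j$-pieces $C$. Each has at least two leaves.
The vertices outside the blocks are \emph{new}. The ordering of $R$ is as follows.
\begin{itemize}
\item[(S)] If the last move is single, we take the Polish word of the tree of
blocks, and we write $QB$ for each block $B$ and $Q$ for each leaf.
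\item[(D)] If the last move is double, each $(j+1)$-piece gives a
\emph{cluster}, namely its diagram as in (S) with the initial $Q$ omitted. We
take the Polish word of the tree of clusters, we write out each cluster, and we
write $P$ for each leaf.
\end{itemize}

For example, let $W=\SR\SL^{-1}$, so that $\bo=(\dl,\dl)$, and let $|u|=3$. There
are four labelled trees with two vertices. Writing $B=Y_{(2)}$, their shapes are
\[
\begin{array}{lll}
&\text{label }1&\text{label }2\\
\text{inner edge on the left}&BQBQQQPPP&BQQBQQPPP\\
\text{inner edge on the right}&BQQBQQPPP&BQQPBQQPP
\end{array}
\]
Two of these coincide, and they have opposite signs in (\ref{formula}). The
diagrams differ in that only one of them has its second $B$ attached to the
preceding $Q$. We will show that this is the only kind of ambiguity.

The \emph{critical pairs} of $R$ are those of its blocks, together with, in case
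(D), the pairs $(x,y)$ in which $x$ is a new vertex $Q$ that immediately precedes
a block, and $y$ is the root vertex of that block. If $\bo$ is empty there are
none. A critical pair is \emph{linked} if $x$ is the parent of $y$. We identify
vertices with their positions in the shape.

Consider a new critical pair. If the block does not begin a cluster, the pair is
linked. If it does, then $x$ is the last vertex of the preceding cluster, and
the edge below $x$ is the last leaf of that cluster. The block hangs from the
first leaf of that cluster, so the pair is not linked.

\begin{lemma}\label{reading}
\begin{itemize}
\item[(i)] A word has at most one factorization into unary letters and
$\bo$-shapes.
\item[(ii)] The shape of $R_{\bo}(T,\tau)$ determines the position of its root
vertex and its critical pairs.
\item[(iii)] The shape and the set of linked critical pairs determine $(T,\tau)$.
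\end{itemize}
\end{lemma}

\begin{proof}
If $\bo$ is empty, the shapes are the letters $Y_{(n)}$ and there is nothing to
prove. In general, the shape of a diagram $B$ determines its number of leaves
$n(B)$, by (\ref{polish}).

(i) A factorization of the given kind can be refined to a factorization into
unary letters and $\bo^{-}$-shapes. The latter is unique by induction, so we may
read the word as a string of unary letters and blocks. It suffices to locate the
$\bo$-shape containing the first block, since we can then repeat the argument.

In case (S) this factor begins with the $Q$ in front of that block. Every block
in the word is preceded by its own $Q$, so the letters $Q$ that stand for leaves
are those that are not followed by a block. By (\ref{polish}), the factor ends
at the first point at which the number of these letters equals
$1+\sum(n(B)-1)$. Here we count from the beginning of the factor, and we sum
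over the blocks read so far.

In case (D) the factor begins with the block itself. We claim that it ends at
the first point at which the number of letters $P$ outside the blocks equals
$1+\sum(n(B)-1)$. For a cluster $C$, the number $n(C)-1$ is the sum of $n(B)-1$
over its blocks. Thus (\ref{polish}), applied to the tree of clusters, proves
the claim at the points that do not lie inside a cluster. Reading part of a
cluster adds no $P$ and does not decrease the sum, so the inequality remains
strict at the other points.

(ii) By (i) for $\bo^{-}$, the shape determines the positions and the shapes of
the blocks. The root vertex of $R$ is the initial $Q$ in case (S), and the root
vertex of the first block in case (D). The assertion follows by induction.

(iii) By induction we know the labelled tree of each block. In case (S) we can
read off the Polish word of the tree of blocks, whose inner edges have the label
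$j+1$. In case (D), a block begins a cluster unless it belongs to a new linked
pair. A cluster extends to the next cluster or the next new $P$. We thus know
the Polish word of each cluster and that of the tree of clusters. These give the
edges with the labels $j+1$ and $j+2$, respectively.
\end{proof}

Suppose that $\bo$ is non-empty. If the last move is descending, the \emph{head}
and the \emph{tail} of $R$ are its first and last vertices. If it is ascending,
they are its last and first vertices.

\begin{lemma}\label{ends}
\begin{itemize}
\item[(i)] The tail has the letter $X_{r_{k}}$, and the edge above it is inner.
The edge below it is the last leaf if $o_{k}$ has the side $\lambda$, and the
first leaf otherwise.
\item[(ii)] If the head is unary, then it has the letter $X_{r_{k}}$, the edge
below it is inner, and it has no edge in common with the tail. If in addition
the last move is double, then the edge above the head is inner.
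\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate from (S) and (D). In case (S) the head is the initial $Q$.
Its child and the parent of the tail both lie in blocks, and (ii) follows.

In case (D) the head is the first vertex of a block. If it is unary, then
$\bo^{-}$ is non-empty, and it is either the tail of that block or its head. In
the latter case the preceding move is double, by (M). In both cases we conclude
by induction that it has the letter $P=X_{r_{k}}$, and that the edge above it is
inner. The edge below it is inner in $R$, since all the leaves of $R$ hang from
new vertices. Finally, the parent of the tail is a new vertex, so it is not the
head.
\end{proof}

The \emph{boundary edges} of a diagram are its root edge, its leaves, and the
edges at its first and last vertices whenever those vertices are unary. A
coloring of $R$ is \emph{good} if its monomial is clean, and if for each
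critical pair $(x,y)$ that is not linked, the edge below $x$ and the edge above
$y$ have different colors.

\begin{lemma}\label{coloring}
Every coloring of the boundary edges of $R_{\bo}(T,\tau)$ extends to a good
coloring.
\end{lemma}

\begin{proof}
This is trivial if $\bo$ is empty. Otherwise, the boundary edges of $R$ other
than its root edge and its leaves are the following. In case (S) they are the
root edge of the first block and the last leaf of some block. In case (D) they
are the last leaf of some cluster, and the edges at the first vertex of the
first block if that vertex is unary.

We call the non-boundary edges of the blocks \emph{hidden}. No boundary edge of
$R$ is hidden. By induction, any coloring of the edges that are not hidden
extends to a coloring that is good on each block. It remains to consider the new
critical pairs, and the neighboring vertices that do not lie in a common block.

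In (S) and (D), the neighboring symbols that can occur are
\[
BQ,\quad QB,\quad QP,\quad QQ,\quad PP,\quad PB.
\]
By Lemma \ref{ends}, a unary vertex at either end of a block has the letter $P$.
The last three cases therefore impose no conditions. Since the indices of $P$
and $Q$ are descending partners, it suffices to give different colors to the two
edges in each of the following conditions.
\begin{enumerate}
\item For each block whose last vertex is unary: the edge below that vertex, and
the first leaf of the block.
\item For each block that is preceded by a new $Q$ and whose first vertex is
unary: the edge below that $Q$, and the edge above that vertex.
\item In case (D), for each cluster: its first leaf and its last leaf.
\end{enumerate}
Indeed, (1) takes care of $BQ$, since that $Q$ hangs from the first leaf of $B$,
and (2) takes care of $QB$. In $QP$, and in a new critical pair that is not
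linked, the $Q$ lies above the last leaf of a cluster, and the next item hangs
from its first leaf. Both cases are covered by (3).

We will check that each condition involves two distinct edges, and we will
select one of them which occurs in no other condition and is not a boundary edge
of $R$. We can then color the selected edges last, and two colors will suffice.
Note that the inner edges of blocks, the leaves of blocks, and the edges below
new vertices form three disjoint classes.

In (2) we select the edge above the first vertex of the block. By Lemma
\ref{ends} and (M), it is an inner edge of the block. The only other condition
that could involve it is (1) for the same block, and Lemma \ref{ends}(ii)
excludes this. It is not a boundary edge of $R$, since in case (D) the first
block is not preceded by a $Q$.

In (1), suppose first that the preceding move is ascending. The last vertex of
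the block is then its head, and we select the edge below it. By Lemma
\ref{ends}(ii), this is an inner edge of the block that does not meet the first
vertex. Hence it does not occur in (2), and it is not a boundary edge of $R$.

Suppose instead that the preceding move is descending. By (M), it is a double
move with the ordering $\dl$. The edge below the last vertex of the block is then
its last leaf, and we select its first leaf. The leaves of this block occur in
no other condition. The selected edge is not the last leaf of a block, and by
Lemma \ref{ends}(ii) it does not meet a unary first vertex. Hence it is not a
boundary edge of $R$.

In (3) we select the first leaf of the cluster. It lies below a new $Q$ that is
followed by another $Q$, so it does not occur in (1) or (2). It is a leaf of no
other cluster. Since it is not the last leaf of a cluster, and is neither an
inner edge nor a leaf of a block, it is not a boundary edge of $R$.
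\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Suppose that there is a non-trivial linear relation among the elements
$[R_{\bo}(T,\tau)]^{i}_{u}$, and consider only the terms with non-zero
coefficients. Choose a shape of maximal length among them. Among the terms with
this shape, choose a term $[R]^{i}_{u}$ whose set of linked critical pairs is
minimal under inclusion. By Lemma \ref{coloring}, $R$ has a good coloring with
the root color $i$ and the leaf colors $u$. Let $m$ be its monomial, and let
$\phi$ be the functional of Lemma \ref{functional}.

Let $[\tilde R]^{l}_{v}$ be a term of the relation on which $\phi$ does not
vanish. Then some coloring of $\tilde R$ has the monomial $m$, so $\tilde R$ has
the same shape as $R$. By Lemma \ref{reading}(ii) it has the same critical
pairs. If $(x,y)$ is linked in $\tilde R$, then the lower index of $m$ at $x$
equals its upper index at $y$. Since our coloring of $R$ is good, $(x,y)$ is
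also linked in $R$. By minimality the two diagrams have the same linked pairs,
and by Lemma \ref{reading}(iii) they come from the same labelled tree.

A coloring of a given diagram is determined by its monomial. Thus $l=i$, $v=u$,
and $\phi([R]^{i}_{u})=1$. Applying $\phi$ to the relation, we find that the
coefficient of $[R]^{i}_{u}$ is zero, which is a contradiction.
\end{proof}

As the example above shows, distinct summands may have monomials in common when
$k\geq2$. This does not happen for the antipodes themselves.

\begin{corollary}
Let $N\geq2$, and let $S$ be one of $\SL^{\pm1},\SR^{\pm1}$. The colored trees in
the formula for $S(Y^{i}_{u})$ give distinct, linearly independent monomials in
$\HH^{N}$. In particular all the non-zero coefficients are $\pm1$.
\end{corollary}

\begin{proof}
There are no critical pairs, so the shape determines the tree. Only one of the
matrices $X_{r}$ occurs, so all the monomials are clean.
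\end{proof}

By contrast, in the normalized algebra $\SL(Y^{1}_{111})$ already contains the
monomial $Y^{1}_{11}Y^{1}_{11}$ twice.

\section{Cancellations in the normalized formula}

Let $\RT^{i}_{u}$ be the set of colored reduced trees with the root color $i$
and the leaf colors $u$, and let $Y(x)$ be the symbol of a colored vertex $x$.
The diagram $D_{\bo}(T,\tau)$ induces an ordering $\sigma(\bo,\tau)$ of the
vertices of $T$. Setting $X_{r}=1$ in (\ref{formula}), we obtain the following
result. For $k=1$ it contains the three formulae of \cite[\S7]{AEP}.

\begin{corollary}\label{normal}
In $\mathcal{H}^{N}$ we have
\[
W(Y^{i}_{u})=\sum_{T\in\RT^{i}_{u}}\ \sum_{\tau:\mathbf{E}(T)\to[k]}
(-1)^{k+|\tau|}\prod^{\sigma(\bo,\tau)}_{x}Y(x).
\]
\end{corollary}

The ordering $\sigma(\bo,\tau)$ depends only on the labelled \emph{skeleton} of
$T$, the planar tree formed by its vertices and its inner edges. The following
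properties are immediate from the construction.
\begin{enumerate}
\item[a)] Every $h$-piece is an interval.
\item[b)] If an edge has the label $h$, then its upper end precedes its lower
end if and only if $o_{h}$ is descending.
\item[c)] Two siblings whose edges both have the label $h$ are ordered as in
$o_{h}$.
\end{enumerate}
Given a skeleton $t$ and a linear ordering $\sigma$ of its vertices, we let
\[
c_{\bo}(t,\sigma)=\sum_{\tau:\ \sigma(\bo,\tau)=\sigma}(-1)^{k+|\tau|}.
\]

\begin{lemma}\label{coding}
Let $N\geq2$. Given $t$ and $\sigma$, there are a word $u$ and a monomial $m$ in
$\mathcal{H}^{N}$ such that for every $W$, the coefficient of $m$ in
$W(Y^{1}_{u})$ is $c_{\bo}(t,\sigma)$.
\end{lemma}

\begin{proof}
Let $x_{0},\ldots,x_{n}$ be the vertices, and suppose that $x_{a}$ has $d_{a}$
children. To the left of these children we attach $a+1$ leaves of color $2$,
followed by one leaf of color $1$. We give all the other edges the color $1$.
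This yields a colored reduced tree $T$, in which the generators $Y(x_{a})$ are
distinct. Let $u$ be its word of leaf colors, and let $m$ be the product of the
$Y(x_{a})$ in the ordering $\sigma$.

By Corollary \ref{normal}, it suffices to show that any $\tilde T\in\RT^{1}_{u}$
with these generators equals $T$. The edges of color $2$ in $\tilde T$ are
leaves, since all the upper indices are $1$. Thus each of its $n+1$ vertices
contributes a string of consecutive $2$'s to $u$. By construction $u$ has $n+1$
maximal strings of $2$'s, so each of them comes from just one vertex. We read a
maximal string of length $a+1$ as the vertex $x_{a}$ with its $d_{a}+1$ edges of
color $1$, and each $1$ as a leaf. Then $u$ becomes the Polish word of
$\tilde T$ with its leaves of color $2$ removed. Hence $u$ determines $\tilde T$.
\end{proof}

\begin{theorem}\label{free}
Let $N\geq2$. The freely reduced words in $\SL^{\pm1}$ and $\SR^{\pm1}$ have
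linearly independent restrictions to the span of the generators of
$\mathcal{H}^{N}$. In particular, $\SL$ and $\SR$ generate a free group of rank
two, both on $\mathcal{H}^{N}$ and on $\HH^{N}$.
\end{theorem}

\begin{proof}
Let $\bo$ be an admissible sequence of length $k\geq1$. We will construct
$(t,\sigma)$ such that $c_{\bo}(t,\sigma)=\pm1$, and $c_{\tilde\bo}(t,\sigma)=0$
for every other sequence $\tilde\bo$ of length at most $k$. The theorem then
follows by applying Lemma \ref{coding} to a longest word in a linear relation.

The tree $t$ has the root $x_{0}$, and a \emph{triple} of vertices
$x_{3j-2},x_{3j-1},x_{3j}$ for each $j\in[k]$. If a run of $\bo$ begins with
$o_{j}$, then all the vertices in the triples of that run are children of
$x_{3j-3}$. If the run has the side $\lambda$, we place each of its triples in
order from left to right, and to the left of the preceding triple of the run.
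If it has the side $\rho$, we use the mirror image of this arrangement.

To define $\sigma$ we begin with $x_{0}$, and we adjoin $x_{1},x_{2},\ldots$ in
turn. A vertex of the $j$-th triple is put at the end of the list if $o_{j}$ is
descending, and at the beginning if it is ascending. Since consecutive runs have
opposite directions, $x_{a}$ and its parent are the two ends of the interval
$\{x_{0},\ldots,x_{a}\}$ of $\sigma$.

Suppose that $\sigma(\tilde\bo,\tau)=\sigma$, and let $\tau_{a}$ be the label of
the edge above $x_{a}$. By a), the $\tau_{a}$-piece containing $x_{a}$ and its
parent contains all of $x_{0},\ldots,x_{a}$. It follows that
$\tau_{1}\leq\tau_{2}\leq\cdots\leq\tau_{3k}$.

If $\tau_{a}=\tau_{a+1}=h$, then by b) the vertices $x_{a}$ and $x_{a+1}$ were
adjoined at the same end, and so they are siblings. By c), $x_{a}$ lies to the
left of $x_{a+1}$ in $t$ if and only if $\tilde o_{h}$ has the side $\lambda$.
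Thus three consecutive vertices with the same label are siblings in monotone
planar position. By construction they must form a triple. In particular no label
is used more than three times.

There are $3k$ edges and at most $k$ labels. Hence $\tilde\bo$ has length $k$,
and the $j$-th triple has the label $j$. Properties b) and c) now give
$\tilde o_{j}=o_{j}$. Conversely, this labelling satisfies
$\sigma(\bo,\tau)=\sigma$, and thus $c_{\bo}(t,\sigma)=\pm1$.
\end{proof}

If $W$ contains no inverses, then the directions in $\bo$ alternate. By b), the
ordering $\sigma$ then determines the parity of every label, and all the terms
of $c_{\bo}(t,\sigma)$ have the same sign. For general words the situation is
quite different.

\begin{proposition}
Let $N\geq2$ and $p,q,n\geq0$. There is a freely reduced word $W$ such that the
coefficient of $x^{n}$ in $(1+x)^{p}(1-x)^{q}$ is the coefficient of a monomial
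in some $W(Y^{1}_{u})\in\mathcal{H}^{N}$.
\end{proposition}

\begin{proof}
Take $k$ even and sufficiently large. Let $o_{h}=\dr$ for $p$ even and $q$ odd
values of $h$, and let $o_{h}=\ur$ for the others. This sequence is admissible.
Let $t$ consist of a root with $n$ children, and let $\sigma=\dl$. By a)--c),
$\sigma(\bo,\tau)=\sigma$ if and only if all the labels belong to descending
orderings and they increase strictly from left to right. Thus
$c_{\bo}(t,\sigma)$ is the stated coefficient, and Lemma \ref{coding} applies.
\end{proof}

These numbers are the values of the binary Krawtchouk polynomials. A description
of the monomials that survive in Corollary \ref{normal} for all $W$ would
therefore include a description of the integral zeros of those polynomials,
which is a well-known Diophantine problem (see \cite{HaS}). By Theorem
\ref{main}(b), these cancellations among the tree summands are entirely due to
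the normalization.

\section{Formal power series}

An array $f$ in $A$ determines an $N$-tuple $F$ of power series
$F^{i}(z)=\sum_{u}f^{i}_{u}z_{u}$ without constant terms. Here the variables
$z_{1},\ldots,z_{N}$ commute with $A$ but not with each other. If we substitute
$G^{j}$ for $z_{j}$, keeping the coefficients of $F$ on the left, we obtain a
series $F\circ G$ with the coefficients $\sum_{v}f^{i}_{v}M(g)^{v}_{u}$.

\begin{theorem}
Suppose that the linear part of $F$ is invertible in $M_{N}(A)$. Then $F$ has a
unique left and a unique right substitutional inverse, with the arrays
$I_{\dr}f$ and $I_{\dl}f$, respectively. The result of $k$ successive left
(respectively, right) inversions is given by (\ref{formula}) with
$\bo=(\dr,\ldots,\dr)$ (respectively, $(\dl,\ldots,\dl)$), evaluated at $Y=f$,
$X_{0}=f_{1}$ and $X_{1}=f_{1}^{-1}$.
\end{theorem}

\begin{proof}
By Lemma \ref{inverse}, the matrix $M(f)$ has the inverse $\Mb(I_{\dr}f)$. The
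equation $G\circ F=z$ says that $g$ consists of the rows of this inverse with
$|v|=1$, and thus $g=I_{\dr}f$. The same rows of the identity
$\Mb(f)M(I_{\dl}f)=1$ show that $h=I_{\dl}f$ solves $F\circ H=z$. This solution
is unique, since the equation expresses $\sum_{j}f^{i}_{j}h^{j}_{u}$ in terms of
coefficients with shorter words. The last assertion follows from the proof of
Theorem \ref{main}(a), in which only $X_{0}$ and $X_{1}$ occur for these
sequences.
\end{proof}

It was shown in \cite[\S10]{AEP} that the left and right inverses of a series
are in general distinct. From (\ref{iterate}) and Theorem \ref{free} we obtain a
stronger statement.

\begin{corollary}
Let $N\geq2$, and let $F^{i}=z_{i}+\sum_{|u|\geq2}Y^{i}_{u}z_{u}$ be the generic
series over $\mathcal{H}^{N}$. Then $F$, its iterated left inverses, and its
iterated right inverses form a linearly independent family.
\end{corollary}

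In the example of \cite{AEP} the two inverses differ in the fourth order. With a
general linear part they can differ in the second order. If $a$ and $b$ are
invertible and
\[
F^{1}=az_{1}+z_{1}z_{2},\qquad F^{2}=bz_{2},
\]
then the coefficient of $z_{1}z_{2}$ in the first component is
$-a^{-1}b^{-1}a^{-1}$ for the left inverse, and $-a^{-2}b^{-1}$ for the right
inverse.

\end{document}
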